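\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\dv}{div}

\title{Lipschitz stability in inverse problems for stochastic parabolic equations: the Bukhgeim--Klibanov method down to the H\"older exponent $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover a space-dependent source or potential in a stochastic parabolic equation from one sample path. The data are the flux on an arbitrary open part of the boundary and the state at one positive time. The Bukhgeim--Klibanov method was not available for this problem, because it differentiates the equation in time. We show that H\"older continuity of order $1/4$ in time is enough for Lipschitz stability, and that uniqueness fails for every smaller order. The result applies to multiplicative Brownian noise in any dimension and to additive space-time white noise in dimension one. The proof applies a global Carleman estimate, localized in time, to increments of the solution at all scales.
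\end{abstract}

{\bf Keywords:} Inverse problem, stochastic parabolic equation, Carleman estimate

\smallskip
{\bf AMS subject classifications:} 35R30, 35R60, 60H15, 35K20.

\section{Introduction}\label{intro}

This paper deals with the determination of a source or a coefficient of a parabolic equation from a single solution, when the equation is driven by a noise. For deterministic equations, the standard tool is the method of Bukhgeim and Klibanov \cite{BK}. One differentiates the equation in time, so that the unknown becomes the value of a new solution at a fixed time, and one bounds this value with a Carleman estimate. Using the global estimates of \cite{FI}, Imanuvilov and Yamamoto \cite{IY} obtained in this way the Lipschitz stability of $f$ in a source $R(t,x)f(x)$. Many extensions followed, see the survey \cite{Yam}. Our starting point is the version given by Baudouin, Cerpa, Cr\'epeau and Mercado \cite{BCCM} for the Kuramoto--Sivashinsky equation.

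These results need a time derivative of $R$. It is assumed that $R,R_t\in L^\infty$ in \cite{IY} and in the recent work \cite{HHJQZ}, and that $R\in H^1(0,T;L^\infty)$ in \cite{HIY}. In a coefficient problem $R$ is itself a solution, so stochastic equations are excluded. L\"u \cite{Lu} pointed out this obstruction to a stochastic version of \cite{IY}. He treated instead, in a cylinder, unknown sources that do not depend on one of the space variables. The monograph \cite{LW} lists the recovery of coefficients among the basic inverse problems for stochastic equations, and again stresses the lack of time derivatives. The drift sources considered there have the same special form. More recent results concern point sources \cite{LW2} and characteristic functions \cite{LLQW}.

As far as we know, the stochastic counterpart of \cite{IY} has remained open, even for uniqueness. Taking expectations does not help when the coefficients are random or when only one path is observed. We solve this problem by finding how much time regularity the method really needs.

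Let $\Omega\subset\RR^n$ be a smooth bounded connected open set and $\Gamma$ a nonempty open subset of $\partial\Omega$. We fix $t_0\in(0,T)$ and set $Q=(0,T)\times\Omega$ and $\delta=\frac13\min(1,t_0,T-t_0)$. Data and solutions are real valued, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We use the notation
\begin{gather*}
\cC^\beta=C^\beta([0,T];L^\infty(\Omega)),\qquad
\cY=L^2_{loc}(0,T;H^2\cap H^1_0(\Omega))\cap H^1_{loc}(0,T;L^2(\Omega)),\\
\cL u=-a(t,x):\nabla^2u+B(t,x)\cdot\nabla u+c(t,x)u,\qquad L=\partial_t+\cL .
\end{gather*}
The matrix $a$ is symmetric and, for some $M\ge1$ and $\beta\in(0,1/4]$,
\begin{equation}\label{A}
a\ge M^{-1}I,\qquad \|a\|_{C^1(\overline Q)}\le M,\qquad \|B\|_{\cC^\beta}\le M,\qquad \|c\|_{\cC^\beta}\le M.
\end{equation}
The size of the measurements is
$$\cD(u)=\|u(t_0)\|_{H^2(\Omega)}+\|\partial_\nu u\|_{L^2((0,T)\times\Gamma)}.$$
Our question is the following.
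\begin{quote}
Let $Lu=R(t,x)f(x)$, with $R$, $B$ and $c$ not differentiable in time. Does $\cD(u)=0$ imply $f=0$ ({\bf uniqueness})? Does $\cD(u)$ control $\|f\|$ ({\bf stability})?
\end{quote}

\begin{theo}\label{main}
Assume \eqref{A}. Let $R$ satisfy $\|R\|_{\cC^\beta}\le M$, $|R(t_0,\cdot)|\ge M^{-1}$ and, for almost every $x\in\Omega$,
\begin{equation}\label{H}
\frac1{2\ell}\int_{t_0-\ell}^{t_0+\ell}|R(t,x)-R(t-r,x)|^2\,dt\le M^2r^{1/2}
\qquad\text{whenever }0<r^{7/8}\le\ell\le\delta.
\end{equation}
There exists $C=C(\Omega,\Gamma,T,t_0,\beta,M)$ such that all $f\in L^2(\Omega)$ and $u\in\cY$ with $Lu=Rf$ satisfy
\begin{equation}\label{stab}
\|f\|\le C\,\cD(u).
\end{equation}
In particular, \eqref{stab} holds if $\|R\|_{\cC^{1/4}}\le M$ and $|R(t_0,\cdot)|\ge M^{-1}$.
\end{theo}

The exponent $1/4$ cannot be lowered.

\begin{theo}\label{sharp}
Let $0<\alpha<1/4$. There exist $c\in C^\infty(\overline\Omega)$, $R\in\cC^\alpha$ with $R(t_0,\cdot)=1$, a nonzero $f\in C_c^\infty(\Omega)$ and $u\in C^\infty(\overline Q)$ such that
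$$u_t-\Delta u+cu=Rf,\qquad u(t_0,\cdot)=0,\qquad u=0\ \text{ near }[0,T]\times\partial\Omega.$$
For $n=1$ and $n=3$ one can take $c=0$.
\end{theo}

We turn to stochastic equations. Let $(W^k)_{k\ge1}$ be independent Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. The coefficients may now be random and are progressively measurable. We assume that, almost surely, \eqref{A} holds with $\beta=1/4$ and
\begin{equation}\label{b}
\sum_k\|b_k(t)\|^2_{H^m(\Omega)}\le M^2\quad\text{on }[0,T],\qquad\text{for a fixed integer }m>\frac n2+2.
\end{equation}
A solution is an adapted process with paths in $C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ that satisfies its equation in $H^{-1}(\Omega)$.

\begin{theo}\label{source}
Assume that, almost surely, $R\in\cC^{1/4}$ and $\operatorname{ess\,inf}|R(t_0,\cdot)|>0$. There is an almost surely finite random variable $C$ with the following property. For every $\mathcal F_0$-measurable $f$ with values in $L^2(\Omega)$ and every solution of
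\begin{equation}\label{S1}
du+\cL u\,dt=Rf\,dt+\sum_kb_ku\,dW^k\ \text{ in }Q,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,
\end{equation}
we have $\|f\|\le C\,\cD(u)$ almost surely. If moreover $\|R\|_{\cC^{1/4}}\le M$ and $|R(t_0,\cdot)|\ge M^{-1}$ almost surely, then $\EE\|f\|^2\le C'\,\EE\,\cD(u)^2$ with a deterministic constant $C'$.
\end{theo}

\begin{theo}\label{coef}
Let $q,\tilde q\in L^\infty(\Omega)$ be bounded by $M$.
\begin{enumerate}
\item[(i)] Let $u$ solve
\begin{equation}\label{S2}
du+(\cL u+qu)\,dt=g\,dt+\sum_k(b_ku+h_k)\,dW^k,
\end{equation}
and let $\tilde u$ solve the same equation with $\tilde q$ in place of $q$ and the same Dirichlet data. Assume that, almost surely, $\tilde u\in\cC^{1/4}$ and $\operatorname{ess\,inf}|\tilde u(t_0,\cdot)|>0$. Then, almost surely,
\begin{equation}\label{stabq}
\|q-\tilde q\|\le C\,\cD(u-\tilde u),
\end{equation}
where $C$ is a finite random variable that does not depend on $q$ or $u$.
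\item[(ii)] Let $\Omega=(0,1)$, $\Gamma=\{0\}$ and $u_0\in H^1(0,1)$, and let $\dot W$ be space-time white noise. Let $u$ solve
\begin{equation}\label{S3}
u_t-u_{xx}+qu=\dot W,\qquad u(0,\cdot)=u_0,\qquad u(t,0)=u_0(0),\quad u(t,1)=u_0(1),
\end{equation}
and let $\tilde u$ be the solution for $\tilde q$. Then \eqref{stabq} holds, with $C$ as in (i), almost surely on the event that $\tilde u(t_0,\cdot)$ has no zero in $[0,1]$.
\end{enumerate}
\end{theo}

Some comments are in order before we pass to the proofs.

\begin{rem}
Theorem \ref{main} also improves the deterministic theory for Dirichlet problems. It lowers the time regularity of $R$ from $H^1$ to $C^{1/4}$, and it uses $\partial_\nu u$ where \cite{IY} uses $\partial_\nu u_t$. The initial state is unknown, and no a priori bound on $f$ or $u$ is needed.
\end{rem}

\begin{rem}\label{nonempty}
The hypotheses of Theorem \ref{coef} can be met.
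\begin{enumerate}
\item In (i), take $g=h_k=0$, $b_k=0$ on $\partial\Omega$, and initial and boundary data equal to $1$ for $\tilde u$. By Proposition \ref{transf} below, $y=e^{-Z}\tilde u$ solves a homogeneous parabolic equation with bounded coefficients and data equal to $1$. It belongs to $W^{2,1}_p(Q)$ for all $p<\infty$ \cite[Chapter IV]{LSU}, hence to $\cC^{1/4}$, and it has a positive lower bound by the maximum principle. So the hypotheses hold almost surely, for any $\tilde q$ and $t_0$.
\item In (ii), take $u_0$ equal to a constant $K$. Then $\tilde u(t_0)$ is $K$ times a positive continuous function, plus a continuous random function that does not depend on $K$. The probability of the event tends to $1$ as $K\to\infty$.
\end{enumerate}
\end{rem}

\begin{rem}
The solution of \eqref{S3} is H\"older continuous in time only for orders below $1/4$. It does satisfy the averaged condition \eqref{H}, which is why Theorem \ref{main} is stated in that form.
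\end{rem}

\begin{rem}
In Theorem \ref{coef} the two solutions are driven by the same realization of the noise. We do not treat noise acting on $\nabla u$, unknowns in the noise term, or the case $t_0=T$.
\end{rem}

From \cite{BCCM} we take the plan of the proof: the Carleman estimate controls both halves of the conjugated operator, and it is used twice, first on the time derivative and then on the solution. We replace the derivative by the increments $u(t)-u(t-r)$. The new points are a localization of the estimate to a very short time window, and the reconstruction of $u_t(t_0)$ from increments whose lag $r$ depends on $x$.

The paper is arranged as follows. Section \ref{cauchy} collects what we need on the direct problem. The Carleman inequality is proved in Section \ref{carleman}. Section \ref{inverse} contains the proofs of Theorems \ref{main}, \ref{source} and \ref{coef}, and Section \ref{optimal} that of Theorem \ref{sharp}.

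\section{On the Cauchy problem}\label{cauchy}

We use two classical facts, valid under \eqref{A}. First, if $u\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ and $Lu\in L^2(Q)$, then $u\in\cY$. For intervals $J\Subset J'\Subset(0,T)$ and $u\in\cY$, one has \cite[Chapters III and IV]{LSU}
\begin{equation}\label{maxreg}
\|u\|_{L^2(J;H^2)}+\|u_t\|_{L^2(J\times\Omega)}\le C\big(\|Lu\|_{L^2(J'\times\Omega)}+\|u\|_{L^2(J'\times\Omega)}\big).
\end{equation}
Second, if $u\in\cY$ and $Lu\in C^\beta([0,T];L^2)$, then
\begin{equation}\label{classical}
u\in C^1((0,T);L^2(\Omega))\cap C((0,T);H^2(\Omega)).
\end{equation}
Indeed, the operators $\cL(t)$ have the common domain $H^2\cap H^1_0$, are uniformly sectorial, and are H\"older continuous in $t$. The Sobolevskii--Tanabe theorem \cite[Chapter 5, Theorem 7.1]{Pazy} gives a classical solution starting from $u(t_1)$, for any $t_1>0$. It coincides with $u$ by the energy inequality.

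In the next two lemmas the origin of time is moved to $t_0$. Let $A=-\dv(a(0,\cdot)\nabla)$ with domain $H^2\cap H^1_0(\Omega)$. We write
$$S(r)=e^{-rA},\qquad \cT_rg=|S(r)g|+r\,|AS(r)g|.$$
The first lemma recovers a time derivative from increments, at a scale that may depend on $x$.

\begin{lemm}\label{incr}
Let $u\in C^1([-r_*,0];L^2)\cap C([-r_*,0];H^2\cap H^1_0)$, and set
$$F=u_t+Au,\qquad V_r=u(0)-u(-r),\qquad G_r=F(0)-F(-r).$$
Assume that $\int_0^{r_*}\|G_r\|\,dr/r<\infty$. Let $\sig\in C(\overline\Omega)$ satisfy $\sig\ge r_*^{-1/2}$. Then, almost everywhere in $\Omega$ and with an absolute constant $C$,
\begin{equation}\label{rec}
|u_t(0)|\le C\int_{\sig^{-2}/2}^{\sig^{-2}}\cT_rV_r\,\frac{dr}{r^2}+C\int_0^{\sig^{-2}}\cT_rG_r\,\frac{dr}r .
\end{equation}
\end{lemm}

\begin{proof}
We have $\partial_rV_r-AV_r=u_t(0)-G_r$, and therefore
\begin{equation}\label{duh}
S(r)u_t(0)=\partial_r\big(S(r)V_r\big)+S(r)G_r .
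\end{equation}
Integrating over $(0,h)$ and applying $A$ gives
$$u_t(0)-S(h)u_t(0)=AS(h)V_h+\int_0^hAS(r)G_r\,dr.$$
The last integral converges because $\|AS(r)g\|\le\|g\|/r$. We add \eqref{duh} at $r=h$ and obtain
$$u_t(0)=\partial_h\big(S(h)V_h\big)+AS(h)V_h+S(h)G_h+\int_0^hAS(r)G_r\,dr .$$
Fix a nonnegative $k_0\in C_c^\infty(1/2,1)$ with integral $1$. Multiply the identity by $k(h,x)=\sig^2k_0(h\sig^2)$, integrate in $h$, and integrate the first term by parts. Since $k\le C/h$ and $|\partial_hk|\le C/h^2$, we get \eqref{rec}.
\end{proof}

The second lemma is a standard weighted bound, obtained by the method of Davies \cite{Dav}.

\begin{lemm}\label{davies}
If $\psi$ is Lipschitz on $\overline\Omega$ and $r\|\nabla\psi\|_\infty^2\le K$, then $\|e^\psi\cT_rg\|\le C(K,M)\|e^\psi g\|$.
\end{lemm}

\begin{proof}
For $|\vartheta|\le\pi/4$, the function $y(\tau)=S(\tau e^{i\vartheta})g$ satisfies
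$$\frac12\frac d{d\tau}\|e^\psi y\|^2=-\operatorname{Re}\,e^{i\vartheta}\!\int_\Omega e^{2\psi}\big(a\nabla y\cdot\nabla\bar y+2\bar y\,a\nabla y\cdot\nabla\psi\big)\le C\|\nabla\psi\|_\infty^2\|e^\psi y\|^2 .$$
Hence $\|e^\psi S(z)g\|\le C\|e^\psi g\|$ on the disc $|z-r|\le r/2$. Cauchy's formula gives the same bound for $rAS(r)g$.
\end{proof}

Multiplicative noise is removed by the usual exponential change of unknown, see for instance \cite{BR}. Set
$$Z(t)=\sum_k\int_0^tb_k\,dW^k-\frac12\int_0^t\sum_kb_k^2\,dt',\qquad [Z]=\|Z\|_{C^{1/4}([0,T];C^2(\overline\Omega))}.$$

\begin{prop}\label{transf}
Under \eqref{b}, we have $\EE([Z]\mid\mathcal F_0)\le K$ for a deterministic $K$. If $u$ solves
$$du+\cL u\,dt=F\,dt+\sum_kb_ku\,dW^k$$
with $F\in L^2(Q)$ almost surely, then $y=e^{-Z}u$ almost surely solves
\begin{equation}\label{random}
y_t-a:\nabla^2y+\hat B\cdot\nabla y+\hat c\,y=e^{-Z}F,
\end{equation}
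where $\hat B=B-2a\nabla Z$ and $\hat c=c+B\cdot\nabla Z-a:\nabla^2Z-a\nabla Z\cdot\nabla Z$.
\end{prop}

\begin{proof}
The space $H^m(\Omega)$ is an algebra and embeds in $C^2(\overline\Omega)$. The Burkholder--Davis--Gundy inequality gives $\EE\|Z(t)-Z(t')\|_{H^m}^8\le C|t-t'|^4$. Since $1/4<3/8$, Kolmogorov's criterion gives $\EE[Z]\le K$. The same argument applies under $\PP(\cdot\mid E)$ for any $E\in\mathcal F_0$ of positive probability, which proves the first claim.

Next, $de^{-Z}=e^{-Z}\big(\sum b_k^2\,dt-\sum b_k\,dW^k\big)$. Let $\psi,\psi_1\in C_c^\infty(\Omega)$ with $\psi_1=1$ on the support of $\psi$. It\^o's formula for the square of the norm in the triple $H^1_0\subset L^2\subset H^{-1}$ \cite{KR} gives, by polarization, the product rule for $\psi_1u$ and $\psi e^{-Z}$. The stochastic integrals cancel, and so do the two terms containing $\sum b_k^2$. We are left with
$$d\int_\Omega y\psi=\langle F-\cL u,e^{-Z}\psi\rangle\,dt.$$
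Letting $\psi$ run through a countable dense set, we obtain \eqref{random}.
\end{proof}

Finally, for space-time white noise on $(0,1)$, we consider the stochastic convolution
$$\Xi(t,x)=\sum_{k\ge1}\sqrt2\sin(k\pi x)\int_0^te^{-k^2\pi^2(t-t')}\,dW^k(t').$$
It is almost surely H\"older continuous of order $1/5$ on $[0,T]\times[0,1]$, see \cite{Walsh}.

\begin{prop}\label{white}
Almost surely, $R=\Xi$ satisfies \eqref{H} for some finite $M$.
\end{prop}

\begin{proof}
Fix $x$ and $r$, and set $D(t)=\Xi(t,x)-\Xi(t-r,x)$. This is a sum of independent Wiener integrals of convolution kernels. The squared moduli of the Fourier transforms of these kernels add up to at most
$$|1-e^{-ir\tau}|^2\sum_{k\ge1}\frac2{k^4\pi^4+\tau^2}\le C\min(1,r^2\tau^2)|\tau|^{-3/2}.$$
The right-hand side has integral $Cr^{1/2}$ and supremum $Cr^{3/2}$. By Plancherel's theorem,
$$\EE D(t)^2\le Cr^{1/2},\qquad \EE\Big(\int\psi D\,dt\Big)^2\le Cr^{3/2}\|\psi\|_{L^2}^2 .$$
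Let $Y=\|D\|_{L^2(t_0-\ell,t_0+\ell)}$ with $r^{7/8}\le\ell\le\delta$. Then $\EE Y\le C\ell^{1/2}r^{1/4}$. The Gaussian concentration inequality \cite[Chapter 7]{Led} gives $\PP(Y\ge\EE Y+y)\le\exp(-y^2/Cr^{3/2})$ for $y>0$. Thus, for a deterministic $C_1$,
$$\PP\big(Y\ge C_1\ell^{1/2}r^{1/4}\big)\le e^{-\ell/Cr}\le\exp(-r^{-1/8}/C).$$
For each $j\ge1$, apply this with $x\in[0,1]$ and $r\in[2^{-j-1},2^{-j}]$ in the grid $4^{-j}\mathbb Z$, and with $\ell\ge r^{7/8}$ of the form $2^{-i}\delta$. There are at most $Cj16^j$ such triples. By the Borel--Cantelli lemma, almost surely $Y\le C_1\ell^{1/2}r^{1/4}$ for all of them once $j$ is large.

For general $(x,r,\ell)$, round $x$ and $r$ down to the grid and $\ell$ up. This changes $D$ by $O(4^{-j/5})=O(r^{1/4})$ and at most doubles $\ell$. The finitely many remaining values of $j$ are covered by the boundedness of $\Xi$.
\end{proof}

\section{Global Carleman inequality}\label{carleman}

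In this section $I$ is an open interval containing $0$. On $I\times\Omega$, the matrix $a$ is as in \eqref{A}, while $B$ and $c$ are only assumed to be bounded by $M$. We fix $\eta\in C^2(\overline\Omega)$ such that
$$\eta\ge0\ \text{ and }\ |\nabla\eta|\ge1\ \text{ in }\overline\Omega,\qquad\eta=0\ \text{ on }\partial\Omega\setminus\Gamma .$$
Such a function is given by \cite[Lemma 1.1]{FI}, applied to a domain enlarged across $\Gamma$. For $s,\la\ge1$ and $\varepsilon\in(0,1)$, we define
\begin{equation}\label{weights}
\phi=se^{\la\eta},\qquad\sig=\la\phi,\qquad\kappa=\la^{1/2}\sig^{3/2},\qquad\rho(t,x)=\frac{e^{-s^{5/4}|t|}}{1+\varepsilon\kappa(x)|t|}.
\end{equation}
Note that
$$\nabla\phi=\sig\nabla\eta,\qquad\sig\ge s\la,\qquad\kappa\ge s^{3/2},\qquad\la\sig\le s^{-1/2}\kappa.$$
We call $\mu(x)$ \emph{admissible} if $\mu=e^{\theta(\log\sig)}$ with $|\theta'|\le4$ and $|\theta''|\le4$.

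\begin{theo}\label{Carl}
There exist $\varepsilon,\la_0,s_0,C$, depending only on $\Omega$, $\Gamma$ and $M$, such that
\begin{multline}\label{C}
\iint_{I\times\Omega}\rho^2\mu^2e^{2\phi}\Big(\kappa^2z^2+\la\sig|\nabla z|^2+\frac{|\nabla^2z|^2}\sig\Big)
+\int_\Omega\mu^2e^{2\phi}\Big(\kappa z(0)^2+\frac{|\nabla z(0)|^2}\sig\Big)\\
\le C\iint_{I\times\Omega}\rho^2\mu^2e^{2\phi}|Lz|^2+C\iint_{I\times\Gamma}\mu^2e^{2\phi}\sig|\partial_\nu z|^2
\end{multline}
for all $\la\ge\la_0$, $s\ge s_0$, all admissible $\mu$, and all $z\in L^2(I;H^2\cap H^1_0)\cap H^1(I;L^2)$ with compact support in time.
\end{theo}

The computation is that of \cite{FI}. What matters here is the factor $\rho$, which confines the estimate to times $|t|\lesssim1/\kappa$, together with the trace term that carries the full power $\kappa$.

\begin{proof}
Let $\Lambda=\log(\rho\mu)$ and $w=e^{\phi+\Lambda}z$. The function $y\mapsto\log(1+e^y)$ has bounded first and second derivatives. Hence, with $C$ independent of $\varepsilon$,
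\begin{equation}\label{Lam}
|\Lambda_t|\le(\varepsilon+s^{-1/4})\kappa,\qquad|\nabla\Lambda|\le C\la,\qquad|\nabla^2\Lambda|\le C\la^2 .
\end{equation}
Set $X=\sig a\nabla\eta$, $\gamma=a\nabla\eta\cdot\nabla\eta\ge M^{-1}$, and
$$\|w\|_{s,\la}^2=\iint\big(\kappa^2w^2+\la\sig|\nabla w|^2\big).$$
We split $e^{\phi+\Lambda}Lz=P_1w+P_2w+P_0w$, where
$$P_1w=-\dv(a\nabla w)-\sig^2\gamma w,\qquad P_2w=w_t+2X\cdot\nabla w+2\la\sig\gamma w .$$
By \eqref{Lam}, the remainder satisfies $|P_0w|\le(\varepsilon+s^{-1/4})\kappa|w|+C\la\sig|w|+C\la|\nabla w|$. Therefore
\begin{equation}\label{P0}
\iint|P_0w|^2\le C(\varepsilon^2+s^{-1/2})\|w\|_{s,\la}^2 .
\end{equation}

Let $I_{ij}$ be the scalar product of the $i$-th term of $P_1w$ with the $j$-th term of $P_2w$. We write $\simeq$ for equality up to $O(\la^{-1}+s^{-1})\|w\|^2_{s,\la}$. We integrate by parts, using that $w=0$ on $\partial\Omega$ and $\partial_iX^k=\la\sig\,\partial_i\eta\,(a\nabla\eta)^k+O(\sig)$. This gives:
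\begin{itemize}
\item $\displaystyle I_{11}=-\frac12\iint a_t\nabla w\cdot\nabla w\simeq0$,
\item $\displaystyle I_{12}\simeq\iint\la\sig\big(2(a\nabla\eta\cdot\nabla w)^2-\gamma\,a\nabla w\cdot\nabla w\big)-\iint_{I\times\partial\Omega}(X\cdot\nu)(a\nu\cdot\nu)|\partial_\nu w|^2$,
\item $\displaystyle I_{13}=2\iint\la\sig\gamma\,a\nabla w\cdot\nabla w+\iint O(\la^2\sig)|w||\nabla w|\simeq2\iint\la\sig\gamma\,a\nabla w\cdot\nabla w$,
\item $\displaystyle I_{21}=\frac12\iint\sig^2\gamma_tw^2\simeq0$,
\item $\displaystyle I_{22}=\iint\dv(\sig^2\gamma X)w^2\simeq3\iint\kappa^2\gamma^2w^2$,
\item $\displaystyle I_{23}=-2\iint\kappa^2\gamma^2w^2$.
\end{itemize}
On $\partial\Omega\setminus\Gamma$ the function $\eta$ is minimal, so $\nabla\eta=-|\nabla\eta|\nu$ and $X\cdot\nu<0$. For $\la$ and $s$ large, the sum of the $I_{ij}$ is thus at least
$$c_0\|w\|^2_{s,\la}-C\iint_{I\times\Gamma}\sig|\partial_\nu w|^2,\qquad c_0=c_0(M)>0.$$
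Denote by $\mathcal K$ the right-hand side of \eqref{C} with $C=1$. Taking $\varepsilon$ small and $s$ large to absorb \eqref{P0}, we obtain
\begin{equation}\label{core}
\iint\big(|P_1w|^2+|P_2w|^2\big)+\|w\|_{s,\la}^2\le C\mathcal K .
\end{equation}

The definitions of $P_1$ and $P_2$ now give $\iint\sig^{-1}(|\dv(a\nabla w)|^2+w_t^2)\le C\mathcal K$. The elliptic $H^2$ estimate, applied to $\sig^{-1/2}w$ at each time, yields $\iint\sig^{-1}|\nabla^2w|^2\le C\mathcal K$. Consequently,
$$\int_\Omega\sig^{-1}|\nabla w(0)|^2=-2\iint_{t<0}\dv(\sig^{-1}\nabla w)\,w_t\le C\mathcal K .$$
For the other trace we express $w_t$ through $P_2w$ and integrate by parts:
$$\int_\Omega\kappa w(0)^2=2\iint_{t<0}\kappa ww_t=\iint_{t<0}\Big(2\kappa w\,P_2w+\big(2\dv(\kappa X)-4\kappa\la\sig\gamma\big)w^2\Big).$$
The coefficient of $w^2$ is $O(\la\sig\kappa)=O(\kappa^2)$, so this is at most $C\mathcal K$ by \eqref{core}. Finally, $\rho(0,\cdot)=1$ and
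$$e^{\phi+\Lambda}|\nabla z|\le|\nabla w|+C\sig|w|,\qquad e^{\phi+\Lambda}|\nabla^2z|\le C(|\nabla^2w|+\sig|\nabla w|+\sig^2|w|),$$
which gives \eqref{C}.
\end{proof}

From now on $\varepsilon$ is fixed. We also need the classical observability inequality \cite{FI}. We derive it from \eqref{C}, so that it holds under our hypotheses on $a$.

\begin{prop}\label{obs}
For each interval $J\Subset(0,T)$ and all $u\in\cY$,
$$\|u\|_{L^2(J;H^2)}+\|u_t\|_{L^2(J\times\Omega)}\le C\big(\|Lu\|_{L^2(Q)}+\|\partial_\nu u\|_{L^2((0,T)\times\Gamma)}\big).$$
\end{prop}

\begin{proof}
Let $D_0$ be the quantity in parentheses. Take an open interval $J''$ with $J\Subset J''\Subset(0,T)$, and let $d(t)$ be the distance from $t$ to its endpoints. For $K>0$, the number $\Theta=\sup_{J''}e^{-Kd(t)^{-4}}\|u(t)\|$ is finite.

Fix $t\in J''$ and write $d=d(t)$. Cut $u$ off by a function of time equal to $1$ within distance $d/4$ of $t$ and supported within distance $d/2$. Inequality \eqref{C}, centered at $t$ with $\la=\la_0$ and $\mu=1$, gives a constant $C_1$ such that
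$$\|u(t)\|\le e^{C_1s}\big(D_0+d^{-1/2}e^{-s^{5/4}d/4}e^{16Kd^{-4}}\Theta\big)\qquad\text{for }s\ge s_0.$$
Choose $s=Kd^{-4}/C_1$, so that $s^{5/4}d=(K/C_1)^{5/4}d^{-4}$. For $K$ large, independently of $t$, we have $s\ge s_0$ and the factor in front of $\Theta$ in the parentheses is at most $1/2$. Hence $\Theta\le2D_0$, and we conclude with \eqref{maxreg} on an intermediate interval.
\end{proof}

\section{Inverse problem}\label{inverse}

We prove Theorem \ref{main} in five steps, and then deduce the stochastic results in a sixth. We move the origin of time to $t_0$, assume that $\cD=\cD(u)$ is finite, and set $N=\|f\|+\cD$. Let $I=(-\delta,\delta)$, and let $\chi\in C_c^\infty(I;[0,1])$ be equal to $1$ on $[-\delta/2,\delta/2]$.

Let $\la\ge\la_0$ and $r_*=(s\la)^{-2}$, so that $\sig^{-2}\le r_*$. Since $\max\kappa=O(s^{3/2})$ for fixed $\la$, we may take $s\ge s_0$ so large, depending on $\la$, that
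\begin{equation}\label{large}
r_*^{7/8}\le\delta/2,\qquad\sig\le\kappa\le r_*^{-7/8}\ \text{ in }\Omega .
\end{equation}
Throughout, $0<r\le r_*$, and the constants $C$ do not depend on $\la$, $s$, $r$. We denote by $\cE$ any quantity of the form
$$e^{C_\la s}\big(e^{-\delta s^{5/4}}N^2+N\cD\big),$$
where $C_\la$ may depend on $\la$ but not on $s$ or $r$.

\medskip
\noindent\textbf{Step 1. The equation for the increments}

Set $v_r(t)=u(t)-u(t-r)$ for $t\in I$, and $V_r=v_r(0)$. By Proposition \ref{obs},
\begin{equation}\label{apriori}
\|u\|_{L^2(-2\delta,2\delta;H^2)}+\|u_t\|_{L^2((-2\delta,2\delta)\times\Omega)}\le CN .
\end{equation}
Thus $\|v_r\|_{L^2(I\times\Omega)}\le CrN$. The trace inequality $\|\partial_\nu v\|_{L^2(\partial\Omega)}\le C\|v\|^{1/4}\|v\|_{H^2}^{3/4}$ then bounds $\|\partial_\nu v_r\|_{L^2(I\times\Gamma)}$ by $Cr^{1/4}N$. This norm is also at most $2\cD$. We therefore have
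\begin{equation}\label{vr}
\|v_r\|^2_{L^2(I\times\Omega)}\le Cr^2N^2,\qquad\|\partial_\nu v_r\|^2_{L^2(I\times\Gamma)}\le Cr^{1/4}N\cD .
\end{equation}
The increment solves $\partial_tv_r+\cL(t-r)v_r=H_r$, where
$$H_r=\big(R(t)-R(t-r)\big)f-\big(\cL(t)-\cL(t-r)\big)u(t).$$

By \eqref{H} and \eqref{large}, for every $\ell>0$,
$$\int_{|t|\le\min(\ell,\delta)}|R(t)-R(t-r)|^2dt\le2M^2r^{1/2}\max(\ell,r^{7/8})\le2M^2r^{1/2}(\ell+\kappa^{-1}).$$
Since $\rho^2\le\int_{|t|}^\infty2\varepsilon\kappa(1+\varepsilon\kappa\ell)^{-3}d\ell$, Fubini's theorem gives
$$\kappa\int_I\rho^2|R(t)-R(t-r)|^2dt\le Cr^{1/2}.$$
The second term of $H_r$ is bounded by $Cr^\beta(|u|+|\nabla u|)+Cr|\nabla^2u|$, and $r^2\sig\le r^{1/2}$ by \eqref{large}. Define $\Phi(x)\ge0$ by
$$\Phi^2=f^2+\kappa\int_I\rho^2\chi^2\big(\sig u^2+\sig|\nabla u|^2+\sig^{-1}|\nabla^2u|^2\big)\,dt .$$
We have shown that, almost everywhere in $\Omega$,
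\begin{equation}\label{Hr}
\kappa\int_I\rho^2\chi^2|H_r|^2\,dt\le C\big(r^{1/2}+r^{2\beta}\sig^{-1}\big)\Phi^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2. First use of the Carleman estimate}

We apply Theorem \ref{Carl} to $\chi v_r$ and the operator $\partial_t+\cL(t-r)$. The source is $\chi H_r+\chi'v_r$, and $\rho^2\le e^{-\delta s^{5/4}}$ on the support of $\chi'$. By \eqref{vr} and \eqref{Hr}, for every admissible $\mu$,
\begin{equation}\label{first}
\int_\Omega\mu^2e^{2\phi}\Big(\kappa V_r^2+\frac{|\nabla V_r|^2}\sig\Big)\le C\int_\Omega\frac{\mu^2e^{2\phi}}\kappa\Big(r^{1/2}+\frac{r^{2\beta}}\sig\Big)\Phi^2+r^{1/4}\|\mu\|_\infty^2\,\cE .
\end{equation}
We make two choices of $\mu$. With $\mu=\sig^{1/2}$, we get
\begin{equation}\label{firsta}
\|e^\phi V_r\|^2+\|e^\phi\nabla V_r\|^2\le Cr^{2\beta}\|e^\phi\Phi\|^2+r^{1/4}\cE .
\end{equation}
Next, let
$$\mu_r=\frac{r\sig^2}{1+r^2\sig^4},$$
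which selects the points where $r$ is comparable to $\sig^{-2}$. The function $\mu=\mu_r\kappa^{-1/2}$ is admissible, and $\mu\le r\max\sig^2$. For $0<b\le1/2$, the substitution $y=r\sig^2$ gives
$$\int_0^\infty\mu_r^2r^{b-3}\,dr=\sig^{4-2b}\int_0^\infty\frac{y^{b-1}\,dy}{(1+y^2)^2}=C_b\,\sig^{4-2b}.$$
We multiply \eqref{first} by $r^{-3}$, integrate in $r$, and use this identity with $b=1/2$ and $b=2\beta$. The result is
\begin{equation}\label{firstb}
\int_0^{r_*}\|e^\phi\mu_rV_r\|^2\,\frac{dr}{r^3}\le C\int_\Omega\frac{\sig^3}{\kappa^2}\,e^{2\phi}\Phi^2+\cE=\frac C\la\|e^\phi\Phi\|^2+\cE .
\end{equation}
This is where the exponent $1/4$ is used. The powers of $\sig$ cancel exactly, and the small factor comes from the second parameter $\la$.

\medskip
\noindent\textbf{Step 3. Second use of the Carleman estimate}

To bound $\Phi$, we apply Theorem \ref{Carl} to $\chi u$ with $\mu=\kappa^{1/2}$. The source is $\chi Rf+\chi'u$, and $\kappa\int_\RR\rho^2dt\le2/\varepsilon$. Together with \eqref{apriori}, this gives
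\begin{equation}\label{second}
\|e^\phi\Phi\|^2\le C\|e^\phi f\|^2+\cE .
\end{equation}

\medskip
\noindent\textbf{Step 4. From the increments to the time derivative}

By \eqref{classical}, $u$ has the regularity required in Lemma \ref{incr}. In the notation of that lemma,
$$F=Rf+\big(a(t)-a(0)\big):\nabla^2u-\big(B(t)+\dv a(0)\big)\cdot\nabla u-c(t)u .$$
Hence
$$|G_r|\le Cr^\beta\big(|f|+|u(0)|+|\nabla u(0)|\big)+C\big(|V_r|+|\nabla V_r|\big)+Cr|\nabla^2u(-r)| .$$
On $[-r_*,0]$ we have $\chi=1$ and $\rho\ge1/(2e)$, by \eqref{large}. Since $\kappa\ge\sig$, it follows that $\int_0^{r_*}|\nabla^2u(-r)|^2dr\le C\Phi^2$. Using \eqref{firsta}, and the Cauchy--Schwarz inequality for the last term, we find
\begin{equation}\label{G}
\int_0^{r_*}\|e^\phi G_r\|\,\frac{dr}r\le C\big(r_*^\beta+r_*^{1/2}\big)\|e^\phi\Phi\|+\cE^{1/2}\le Cs^{-2\beta}\|e^\phi\Phi\|+\cE^{1/2}.
\end{equation}
In particular, Lemma \ref{incr} applies. Let $J_1(x)$ and $J_2(x)$ be the two integrals in \eqref{rec}.

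We estimate them with the truncated weight $\phi_r=\min(\phi,\la^{-1}r^{-1/2})$. It satisfies $\phi_r\le\phi$, with equality where $r\sig^2\le1$, and $r|\nabla\phi_r|^2\le C$. By Minkowski's inequality and Lemma \ref{davies},
\begin{equation}\label{J2}
\|e^\phi J_2\|\le\int_0^{r_*}\|e^{\phi_r}\cT_rG_r\|\,\frac{dr}r\le C\int_0^{r_*}\|e^\phi G_r\|\,\frac{dr}r .
\end{equation}
Lemma \ref{davies} also applies to $\psi=\phi_r+\log\mu_r$, because $|\nabla\log\mu_r|\le C\la$ and $r\la^2\le1$. Where $1/2\le r\sig^2\le1$ we have $\mu_r\ge2/5$. The Cauchy--Schwarz inequality for the measure $dr/r$ gives
\begin{equation}\label{J1}
\|e^\phi J_1\|^2\le C\int_0^{r_*}\|e^{\phi_r}\mu_r\cT_rV_r\|^2\,\frac{dr}{r^3}\le C\int_0^{r_*}\|e^\phi\mu_rV_r\|^2\,\frac{dr}{r^3}.
\end{equation}
Combining \eqref{firstb}--\eqref{J1}, we arrive at
\begin{equation}\label{ut}
\|e^\phi u_t(0)\|^2\le C\big(\la^{-1}+s^{-4\beta}\big)\|e^\phi f\|^2+\cE .
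\end{equation}

\medskip
\noindent\textbf{Step 5. Conclusion}

At $t=0$ the equation reads $R(0)f=u_t(0)+\cL(0)u(0)$. Since $|R(0)|\ge M^{-1}$ and $\|e^\phi\cL(0)u(0)\|^2\le\cE$, inequality \eqref{ut} implies
$$\|e^\phi f\|^2\le C\big(\la^{-1}+s^{-4\beta}\big)\|e^\phi f\|^2+\cE .$$
Fix $\la\geq\la_0$ with $C/\la\le1/4$. For all large $s$ the first term on the right is absorbed, and
$$\|f\|^2\le e^{C_\la s}\big(e^{-\delta s^{5/4}}N^2+N\cD\big).$$
Now fix $s$ so large that $e^{C_\la s-\delta s^{5/4}}\le1/4$. Then $N^2\le2\|f\|^2+2\cD^2\le\frac12N^2+CN\cD$, so that $N\le C\cD$. This proves Theorem \ref{main}. \qed

\medskip
\noindent\textbf{Step 6. Stochastic equations}

\begin{proof}[Proof of Theorem \ref{source}]
By Proposition \ref{transf}, $y=e^{-Z}u$ almost surely solves \eqref{random} with right-hand side $(e^{-Z}R)f$ and zero Dirichlet data. In particular $y\in\cY$. The functions $\hat B$, $\hat c$ and $e^{-Z}R$ belong to $\cC^{1/4}$. Their norms, and the lower bound of $|e^{-Z}R|$ at $t_0$, are controlled by $M$, $[Z]$ and the bounds on $R$. Moreover $\partial_\nu y=e^{-Z}\partial_\nu u$ on $\partial\Omega$, so $\cD(y)\le C([Z])\cD(u)$. Theorem \ref{main}, applied path by path, gives the first assertion.

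If the bounds on $R$ are deterministic, the constant is bounded by a deterministic $C_0$ on the event $E=\{[Z]\le2K\}$. By Proposition \ref{transf} and Markov's inequality, $\PP(E\mid\mathcal F_0)\ge1/2$. As $f$ is $\mathcal F_0$-measurable,
$$\EE\|f\|^2\le2\,\EE\big(1_E\|f\|^2\big)\le2C_0^2\,\EE\,\cD(u)^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{coef}]
(i) The difference $u-\tilde u$ solves \eqref{S1} with $c+q$ in place of $c$, $R=\tilde u$ and $f=\tilde q-q$. We apply Theorem \ref{source}, whose constant depends on $q$ only through the bound $M$.

(ii) The solution of \eqref{S3} is $u=\Xi+y$, where $y_t-y_{xx}+qy=-q\Xi$ and $y$ has the initial and boundary data of $u$. Likewise $\tilde u=\Xi+\tilde y$. Both $y$ and $\tilde y$ lie in $L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$. The inequality $\|v\|_\infty^2\le C\|v\|\,\|v\|_{H^1}$ shows that $\tilde y\in\cC^{1/4}$. By Proposition \ref{white}, $\tilde u$ almost surely belongs to $\cC^{1/5}$ and satisfies \eqref{H}. Finally, $u-\tilde u=y-\tilde y\in\cY$ and
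$$(\partial_t-\partial_x^2+q)(u-\tilde u)=(\tilde q-q)\tilde u .$$
On the event that the continuous function $\tilde u(t_0,\cdot)$ has no zero, Theorem \ref{main} applies with $\beta=1/5$.
\end{proof}

\section{Optimality of the exponent}\label{optimal}

This section proves Theorem \ref{sharp}. We chain exact solutions of increasing frequency, as in the counterexamples to unique continuation of Cohen \cite{Coh} and Pli\'s \cite{Plis}. The additional constraint here is that the error must be divisible by the real, oscillating function $f$.

\medskip
\noindent\textbf{Step 1. Reduction}

It suffices to find $V\in C^\infty(\RR^2)$, supported in $\RR\times[0,\ell]$ for some $\ell$, such that $f=V_t(0,\cdot)$ is not identically zero and $G=V_t-V_{xx}$ satisfies
\begin{equation}\label{goal}
|G(t,x)|\le C|f(x)|,\qquad|G(t,x)-G(t',x)|\le C|f(x)|\,|t-t'|^\alpha .
\end{equation}
Indeed, $U=V-V(0,\cdot)$ vanishes at $t=0$ and satisfies
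$$U_t-U_{xx}=f+G-G(0,\cdot)=Rf.$$
Here $R=1+(G-G(0,\cdot))/f$ where $f\ne0$, and $R=1$ elsewhere. By \eqref{goal}, $R\in C^\alpha(\RR;L^\infty)$ and $R(0,\cdot)=1$.

After a parabolic rescaling, $\ell$ is as small as we wish. Choose $x_0$ such that the ball $B(x_0,3\ell)$ lies in $\Omega$. With $\varrho=|x-x_0|$, set
$$u(t,x)=\varrho^{-(n-1)/2}\,U(t-t_0,\varrho-\ell).$$
Let $c$ be smooth and equal to $-(n-1)(n-3)/(4\varrho^2)$ for $\ell\le\varrho\le2\ell$. Then
$$u_t-\Delta u+cu=R(t-t_0,\varrho-\ell)\,\varrho^{-(n-1)/2}f(\varrho-\ell),$$
which gives Theorem \ref{sharp}.

\medskip
\noindent\textbf{Step 2. The modes}

Let $p=1/(2\alpha)>2$. For $k\ge k_0$, with $k_0$ large, define
$$\xi_k=k^p,\qquad\ell_k=\frac1{4(\xi_{k+1}-\xi_k)},\qquad x_k=\sum_{j\ge k}\ell_j,\qquad I_k=[x_{k+1},x_k].$$
The series converges because $\ell_k\sim k^{1-p}/(4p)$ and $p>2$. Note also that $\xi_k\ell_k\sim k/(4p)$ and $\xi_k^{2\alpha}=k$.

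Let $E_k(x)=C_ke^{(1+i)\xi_kx}$, where $C_{k_0}=1$ and the other constants are determined by $E_{k+1}(x_k)=E_k(x_k)$. The functions
$$e_k(t,x)=\frac1{2\xi_k^2}\operatorname{Im}\big(E_k(x)e^{2i\xi_k^2t}\big)$$
solve the heat equation, and $\partial_te_k(0,\cdot)=\operatorname{Re}E_k$.

On $I_k$ we have $E_{k+1}=e^{(1+i)y}E_k$ with $y\in[-1/4,0]$. Since $\pi/4+1/4<\pi/3$ and $e^{-1/4}>2/3$, it follows that
\begin{equation}\label{good}
\min(\operatorname{Re}E_k,\operatorname{Re}E_{k+1})\ge\tfrac13|E_k|\quad\text{on }\Omega_k=\{x\in I_k:\ |\arg E_k(x)|\le\pi/4\}.
\end{equation}
Moreover $|E_{k+1}(x_{k+1})|=e^{-\xi_{k+1}\ell_k}|E_k(x_k)|$. Hence
\begin{equation}\label{decay}
|E_{k+1}|\le|E_k|\le Ce^{-k^2/C}\quad\text{on }I_k .
\end{equation}

\medskip
\noindent\textbf{Step 3. The transitions}

For $k_0$ large, $\Omega_k$ contains $n_k\ge k/C$ disjoint closed intervals of length $\pi/(2\xi_k)$ that lie in the interior of $I_k$. Let $\theta_k$ be a smooth function that goes from $0$ to $1$ on $I_k$ as follows. It rises by $1/n_k$ on each of these intervals, with a fixed rescaled profile, and it is locally constant elsewhere. Then $\theta_k'$ is supported in $\Omega_k$, and $|\theta_k^{(j)}|\le C_j\xi_k^j/k$ for $j\ge1$. We define
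$$V=\theta_ke_k+(1-\theta_k)e_{k+1}\ \text{ on }I_k,\qquad V=e_{k_0}\ \text{ for }x\ge x_{k_0},\qquad V=0\ \text{ for }x\le0 .$$
The pieces agree near each $x_k$. By \eqref{decay}, all derivatives of $V$ tend to zero uniformly as $x\to0^+$. So $V$ is smooth.

On $I_k$,
$$G=-2\theta_k'\,\partial_x(e_k-e_{k+1})-\theta_k''\,(e_k-e_{k+1}).$$
This vanishes outside $\Omega_k$. On $\Omega_k$ we have $f\ge|E_k|/3$ by \eqref{good}, while $|G|\le C|E_k|/k$ and $|G_t|\le C\xi_k^2|E_k|/k$. Therefore $|G|\le Cf$ there, and
$$|G(t,x)-G(t',x)|\le\frac{Cf(x)}k\min\big(1,\xi_k^2|t-t'|\big)\le C\,\frac{\xi_k^{2\alpha}}k\,f(x)|t-t'|^\alpha=Cf(x)|t-t'|^\alpha .$$
Thus \eqref{goal} holds on $\RR^2$.

It remains to make the support bounded in $x$. Choose $x_*>x_{k_0}$ with $f(x_*)>0$. Take a closed interval centered at $x_*$ and contained in $(x_{k_0},\infty)$, on which $f>0$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on the left of this interval and to $0$ on its right. We replace $V$ by
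$$\zeta(x)V(t,x)+(1-\zeta(x))V(t,2x_*-x),$$
which is supported in $\RR\times[0,2x_*]$. On the interval, the new $f$ has a positive lower bound, and the new $G$ and $G_t$ are bounded. Outside it, \eqref{goal} is inherited from $V$ and its reflection. This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
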